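\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Harmonic column relations of arbitrary degree in truncated moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto and Yoo solved the sextic moment problem with a column relation $Z^3=itZ+u\bar Z$ having seven zeros: a positive moment matrix has a representing measure exactly when two linear equations hold. Later extensions to relations of higher degree $k$ assume that the problem is extremal, or test positivity of an extended moment matrix.

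We show that positivity alone suffices when the relation has few zeros. Let $q$ have degree $k\le n$, no factor in common with $\bar q$, and no real zero at infinity. If $M(n)\ge0$ is recursively generated, $q(Z,\bar Z)=0$, and $q$ has fewer than $k(n-k+3)-2$ zeros, counted with their orders, then a representing measure exists. With exactly that many zeros, one linear equation is necessary and sufficient. Both statements are sharp for all $3\le k\le n\le 2k-3$. This solves the problem for $M(k)$ with a relation $\bar Z=f(Z)$, for every polynomial $f$ of degree $k\ge3$. For these relations, the order from which positivity suffices drops from $2k-2$ to the optimal value $k+1$. For $f(Z)=\overline{g(Z)}$ with $2\le\deg g=m<k$, order $k+2m-2$ suffices.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\gamma\equiv\gamma^{(2n)}=\{\gamma_{ij}\}_{i+j\le 2n}$ be complex numbers with $\gamma_{00}>0$ and $\gamma_{ji}=\bar\gamma_{ij}$. The \emph{truncated complex moment problem} asks whether there is a positive Borel measure $\mu$ on $\C$, called a \emph{representing measure}, with $\gamma_{ij}=\int\bar z^iz^j\,d\mu$ for $i+j\le2n$. A first necessary condition is positivity of the moment matrix $M(n)$. Among the cases in which a positive, recursively generated $M(n)$ is known to have a representing measure are the following:

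\noindent(i) $\operatorname{rank}M(n)=\operatorname{rank}M(n-1)$ \cite{CF96};

\noindent(ii) there is a column relation $Z^k=p(Z,\bar Z)$ with $\deg p<k$, and $n\ge2k-2$ \cite[Theorem 3.1]{CF98};

\noindent(iii) $n\ge3$ and $\operatorname{rank}M(n)<3n-2$, if atoms at infinity are allowed \cite{Ble15}.

This paper concerns the range $k\le n\le 2k-3$ that (ii) leaves open. In that range, whether positivity suffices is governed by the number of zeros of the relation.

\subsection{\textbf{The Truncated Complex Moment Problem}}

Write $z=x+iy$. Let $\mathcal P_j$ be the space of polynomials in $z,\bar z$ of degree at most $j$, and let $\cR_j\subset\R[x,y]$ consist of its real-valued members. The \emph{Riesz functional} on $\mathcal P_{2n}$ is defined by $\Lambda(\bar z^iz^j)=\gamma_{ij}$. The \emph{moment matrix} $M(n)$ is the matrix of the form $\Lambda(p\bar s)$ on $\mathcal P_n$ in the monomial basis. Thus $M(n)\ge0$ means that $\Lambda(p^2)\ge0$ for $p\in\cR_n$, and $r:=\operatorname{rank}M(n)$ is the rank of this real quadratic form.

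If the coefficient vector of $p\in\mathcal P_n$ lies in $\ker M(n)$, we write $p(Z,\bar Z)=0$ and call this a \emph{column relation}. Let $\cZ(p)\subset\C$ be the zero set of $p$. The \emph{algebraic variety} $\cV$ is the intersection of the sets $\cZ(p)$ over all column relations, and $v:=\card\cV$. Every representing measure is supported in $\cV$, so its existence forces the \emph{variety condition} $r\le v$.

We say that $M(n)$ \emph{carries} a polynomial $q$ of degree $k\le n$ if
\[
(sq)(Z,\bar Z)=0\qquad\text{for all } s\in\mathcal P_{n-k}.
\]
Equivalently, $\Lambda$ vanishes on $q\,\mathcal P_{2n-k}$. For $n=k$ this is just the relation $q(Z,\bar Z)=0$. For $n>k$, the matrix $M(n)$ is called \emph{recursively generated} if it carries all of its column relations; this is another necessary condition for a representing measure.

\subsection{\textbf{Extremal Moment Problems}}

A problem with $r=v$ is called \emph{extremal}. Curto, Fialkow and M\"oller \cite{CFM} proved that a positive extremal problem is soluble if and only if $\Lambda$ annihilates every $p\in\mathcal P_{2n}$ that vanishes on $\cV$. Curto and Yoo made this explicit for one family of cubics.

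\begin{theorem}[\cite{CY}]\label{thm:CY}
Let $0<u<t<2u$, and suppose that $M(3)\ge0$, $M(2)>0$ and $Z^3=itZ+u\bar Z$. A representing measure exists if and only if
\[
\re\gamma_{12}-\im\gamma_{12}=u(\re\gamma_{01}-\im\gamma_{01}),\qquad
\gamma_{22}=(t+u)\gamma_{11}-2u\im\gamma_{02}.
\]
\end{theorem}

The statement in \cite{CY} also allows $u<0$; Idrissi and Zerouali \cite{IZ} pointed out that the relation then no longer has seven zeros. They gave criteria for this family and for $Z^3=aZ+b\bar Z$ with $a,b$ real. They also lowered the order $2k-2$ in (ii) by an amount that is computed from the zeros of the given relation. Other sextic problems with finite variety are treated in \cite{CY15,CY17}. For relations of higher degree, Curto and Fialkow \cite{CF13} analyze the chain of recursive extensions of $M(n)$. Most recently, Curto and Moore \cite{CM} extended Theorem \ref{thm:CY} to $M(k)$ with a relation $q$ of degree at most $k$. They assume $r=\card\cZ(q)$, and obtain two equations for each member of a Gr\"obner basis of the ideal of $\cZ(q)$.

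\subsection{\textbf{Statement of the Main Results}}

Call a polynomial $q(z,\bar z)$ of degree $k$ \emph{admissible} if $q$ and $\bar q$ have no nonconstant common factor, and the homogeneous part of $q$ of degree $k$ has no zero on the unit circle. Every polynomial $z^k-p$ with $\deg p<k$ is admissible. For admissible $q$ the set $\cZ(q)$ is finite, and we put
\[
N(q):=\sum_{a\in\cZ(q)}\ord_aq .
\]
Here $\ord_aq$ is the least degree of a nonzero term in the Taylor expansion of $q$ at $a$. So a zero is counted once unless both first derivatives of $q$ vanish there.

\begin{theorem}\label{thm:main}
Let $q$ be admissible of degree $k$, with $3\le k\le n$, and let $M(n)\ge0$ carry $q$. Put
\[
\rho:=k(n-k+3)-2 .
\]
\noindent{\rm(a)} If $N(q)<\rho$ or $r<\rho$, then $\gamma$ has a representing measure.

\noindent{\rm(b)} If $r\le\rho$, then $\gamma$ has a representing measure if and only if $\cV\ne\emptyset$.

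\noindent{\rm(c)} If $N(q)\le\rho$, then the following are equivalent:

{\rm(i)} $\gamma$ has a representing measure;

{\rm(ii)} $r\le v$;

{\rm(iii)} $\Lambda(\sum_jh_j^2)=0$, where $\{h_j\}$ is a basis of $\{h\in\cR_n:h|_{\cZ(q)}=0\}$.

\noindent In all three cases the measure, when it exists, is unique and has $r$ atoms.
\end{theorem}

Condition (iii) is a single linear equation in the moments, with coefficients depending only on $q$ and $n$. If $n\ge2k-2$, then $N(q)\le k^2<\rho$, so (a) always applies, and we recover \cite[Theorem 3.1]{CF98}. For every other pair $(k,n)$ the theorem is optimal. By Example \ref{ex:sharp}, (a) can fail when $N(q)=r=\rho$, and (b) and (c) can fail when $N(q)=r=\rho+1$.

Harmonic polynomials have few zeros, and this gives our extension of Theorem \ref{thm:CY}. No assumption is made on the coefficients or on the rank.

\begin{theorem}\label{thm:harm}
Let $q=f(z)-\overline{g(z)}$, where $\deg f=k\ge3$ and $1\le\deg g=m<k$, and let $M(n)\ge0$ carry $q$.

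\noindent{\rm(a)} Let $m=1$ and $n=k$. If $q$ has fewer than $3k-2$ zeros, a representing measure exists. Otherwise $q$ has exactly $3k-2$ zeros, and conditions {\rm(i)--(iii)} of Theorem \ref{thm:main} are equivalent.

\noindent{\rm(b)} If $n\ge k+\max\{1,2m-2\}$, a representing measure exists.

\noindent{\rm(c)} For every $k\ge3$ there are $f$ of degree $k$ and $M(k)\ge0$ with $\bar Z=f(Z)$ that has no representing measure. Hence the order $k+1$ in {\rm(b)} is optimal for $m=1$.
\end{theorem}

In the setting of Theorem \ref{thm:CY}, the hypothesis $M(2)>0$ and the first equation can both be dropped. Outside the seven-zero region no equation is needed at all.

\begin{corollary}\label{cor:cubic}
Let $t,u\in\R$, and let $M(3)\ge0$ satisfy $Z^3=itZ+u\bar Z$. Unless $0<u<|t|<2u$, a representing measure exists. If $0<u<|t|<2u$, then
\[
\gamma_{22}\le(|t|+u)\gamma_{11}-2u\operatorname{sgn}(t)\im\gamma_{02},
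\]
and a representing measure exists if and only if equality holds.
\end{corollary}

The proof of Theorem \ref{thm:main} compares two estimates for the signature of a quadratic form on a finite-dimensional algebra. Positivity and a Hilbert function bound it from below, and the number of zeros bounds it from above.

The closest precedent is Blekherman's work. For $n=k$, the rank bound in (a) is a case of his result (iii) above. The quantity estimated in Lemma \ref{lem:hilb} appears, for transversal intersections, in \cite[Theorem 3.1]{Ble15}. For $n=k=3$, he showed in \cite{Ble12} that two transversal cubics in the kernel of an extreme functional that is not a point evaluation have at least seven real common zeros.

\section{Column Relations with Finitely Many Zeros}

The \emph{leading form} of a polynomial is its homogeneous part of top degree. For a quotient $B$ of $\R[x,y]$, we write $B_j$ for the image of $\cR_j$ in $B$. We begin with standard facts.

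\begin{lemma}\label{lem:ci}
Let $F,G\in\R[x,y]$ have degrees $a,b\ge2$ and coprime leading forms. Put $I=(F,G)$ and $A=\R[x,y]/I$.

\noindent{\rm(1)} $I\cap\cR_j=F\cR_{j-a}+G\cR_{j-b}$ for all $j$.

\noindent{\rm(2)} $\dim A=ab$, $A=A_{a+b-2}$, and $\dim A_i+\dim A_j=ab$ if $i+j=a+b-3$.

\noindent{\rm(3)} There is a functional $\tau$ on $A$ that vanishes on $A_{a+b-3}$ and for which the form $\tau(pp')$ is nondegenerate.
\end{lemma}

\noindent{\bf Proof.} Suppose that the top-degree terms cancel in $sF+s'G$. By coprimality, the leading forms of $s$ and $s'$ are those of $cG$ and $-cF$ for some form $c$. Replacing $(s,s')$ by $(s-cG,s'+cF)$ lowers their degrees, and iterating proves (1).

By (1), $\bigoplus_jA_j/A_{j-1}$ is the quotient of $\R[x,y]$ by the two leading forms. This graded complete intersection has dimension $ab$. Its top degree is $a+b-2$, its top piece is one-dimensional, and multiplication into that piece is a perfect pairing (see \cite{EGH}). This gives (2). It also shows that for every nonzero $p\in A$ there is $p'$ with $pp'\notin A_{a+b-3}$. So any $\tau$ with kernel $A_{a+b-3}$ satisfies (3). \qed

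\medskip
In the next two subsections, $q=F+iG$, where $F,G\in\R[x,y]$ have degree $k\ge3$ and coprime leading forms. We let $B=\R[x,y]/\mathfrak a$ for an ideal $\mathfrak a$ containing $F$ and $G$.

\subsection{\textbf{The Hilbert Function}}

\begin{lemma}\label{lem:hilb}
If $n\ge k$ and $B_n\neq B$, then $2\dim B_n-\dim B\ge k(n-k+3)-2$.
\end{lemma}

\noindent{\bf Proof.} Let $H_j$ be the space of binary forms of degree $j$. We use a classical fact (cf.\ \cite{Dav}): if $0\ne U\subseteq H_j$ is a subspace, then
\begin{equation}\label{eq:growth}
\dim(xU+yU)\ge\dim U+1,
\end{equation}
and equality implies $U=D\cdot H_{\dim U-1}$ for some form $D$. Indeed, $xU\ne yU$, as one sees from the least power of $x$ that occurs, and this gives \eqref{eq:growth}. Put $U'=\{p\in H_{j-1}:xp,yp\in U\}$, so that $xU\cap yU=xyU'$. In the case of equality, $\dim U'=\dim U-1$. If $U'=0$ we are done. Otherwise \eqref{eq:growth} for $U'$ forces $U=xU'+yU'$, and we conclude by induction.

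Let $J_j\subseteq H_j$ consist of the degree-$j$ parts of the elements of $\mathfrak a\cap\cR_j$. Then $xJ_j+yJ_j\subseteq J_{j+1}$, and
\[
c_j:=\dim B_j-\dim B_{j-1}=j+1-\dim J_j .
\]
By \eqref{eq:growth}, $c_{j+1}\le c_j$ whenever $J_j\neq0$. We claim that
\begin{equation}\label{eq:strict}
c_{j+1}<c_j\qquad\text{if } j\ge k-1\text{ and } c_j>0 .
\end{equation}
If $J_j=0$, then $j=k-1$ and $c_j=k$, while $c_k\le k-1$ because $\dim J_k\ge2$. If $J_j\neq0$ and $c_{j+1}=c_j$, then $J_{j+1}=xJ_j+yJ_j$ and equality holds in \eqref{eq:growth}. So all forms in $J_{j+1}$ have a common factor of degree $c_j>0$. This is impossible, since $J_{j+1}$ contains all degree-$(j+1)$ multiples of the leading forms of $F$ and $G$. This proves \eqref{eq:strict}.

Put $s=c_{n+1}$ and $e=s+n-k+2$. Since $B_n\ne B$, we have $s\ge1$. By \eqref{eq:strict},
\[
\dim B-\dim B_n\le\frac{s(s+1)}2,\qquad c_j\ge s+n+1-j\quad(k-1\le j\le n).
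\]
In particular $e\le c_{k-1}\le k$, so $s\le k-2$. For $j\le k-1$, either $J_j=0$ or $c_j\ge c_{k-1}$, and hence $c_j\ge\min\{j+1,e\}$. Summing,
\[
\dim B_n\ge\Big(ek-\frac{e(e-1)}2\Big)+\sum_{i=s+1}^{e-1}i=ek-\frac{s(s+1)}2 .
\]
Therefore
\[
2\dim B_n-\dim B\ge ek-s(s+1)=k(n-k+3)-2+(s-1)(k-2-s),
\]
and the last term is nonnegative. \qed

\subsection{\textbf{The Signature}}

The \emph{signature} of a quadratic form is its number of positive squares minus its number of negative squares. Counting real zeros by signatures goes back to Hermite; for singular zeros, see \cite{EL}.

\begin{lemma}\label{lem:sig}
Let $\Lambda$ be a functional on $B$ such that the form $\Lambda(pp')$ is nondegenerate. Then its signature $\varsigma$ satisfies $\varsigma\le N(q)$.
\end{lemma}

\noindent{\bf Proof.} After a generic real rotation, we may assume two things. First, $x$ takes distinct values at the common zeros of $F,G$ in $\C^2$. Second, for each $a\in\cZ(q)$, the restriction of $q$ to the vertical line through $a$ vanishes at $a$ to order exactly $\ord_aq$.

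For $t\in\R$, consider the form $\beta_t(p,p')=\Lambda((t-x)pp')$ on $B$. Its nullity is
\[
\dim B/(t-x)B\le\deg\gcd\big(F(t,y),G(t,y)\big).
\]
By the first assumption the gcd has at most one complex root $y_0$, which is then real. By the second, the degree of the gcd is then the order of $q$ at $t+iy_0$. So the nullities of the forms $\beta_t$ add up to at most $N(q)$.

The signature of $\beta_t$ is $-\varsigma$ for $t\ll0$ and $\varsigma$ for $t\gg0$. It is locally constant where $\beta_t$ is nondegenerate. At any other value of $t$ it changes by at most twice the nullity. Hence $2\varsigma\le2N(q)$. \qed

\subsection{\textbf{Zeros of Harmonic Polynomials}}

\begin{proposition}\label{prop:count}
If $q=f(z)-\overline{g(z)}$ with $\deg f=k>\deg g=m\ge1$, then $N(q)\le2m(k-1)+k$.
\end{proposition}

For $m=1$ this is the bound $3k-2$ of Khavinson and \'Swi\k{a}tek \cite{KS}. The general bound was proposed in \cite{LLL}. Lundberg, Rosen and Zhang \cite{LRZ} recently proved that the number of zeros is at most linear in $k$ for fixed $m$, and the idea of using the Kronheimer--Mrowka genus bound is theirs. We do not claim the count as new. We give a proof because we need it with orders included.

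We use the following consequence of \cite{KM}, known as the slice-Bennequin inequality.

\begin{theorem}[\cite{Rud}]\label{thm:SB}
Let $S$ be a compact oriented surface without closed components, smoothly and properly embedded in the $4$-ball. If its oriented boundary is the closure of a braid with $k$ strands and exponent sum $\kappa$, then $\chi(S)\le k-|\kappa|$.
\end{theorem}

\noindent{\bf Proof of Proposition \ref{prop:count}.} Let $f^*,g^*$ be obtained from $f,g$ by conjugating the coefficients. Call $c\in\C$ \emph{good} if the curves
\[
\Gamma=\{f(z)-g^*(w)=c\},\qquad\Gamma^*=\{f^*(w)-g(z)=\bar c\}
\]
in $\C^2$ are smooth and meet transversally. The critical values of a complex polynomial map lie in a proper algebraic subset. So the values of $c$ that are not good lie in the zero set of a nonzero polynomial in $c,\bar c$.

\emph{Step 1: for good $c$, the number $N_0$ of zeros of $q-c$ is at most $2m(k-1)+k$.} The curves meet in $k^2$ points. The involution $\iota(z,w)=(\bar w,\bar z)$ exchanges them and fixes exactly $N_0$ of these points. The projection of $\Gamma$ to the $w$-plane has degree $k$ and total ramification $m(k-1)$, so $\chi(\Gamma)=k-m(k-1)$.

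Define $\Phi=(\Phi_1,\Phi_2):\C^2\to\C^2$ by $\Phi(z,w)=(z+\bar w,\,z\bar w)$. Its fibres are the orbits of $\iota$, and it is a local diffeomorphism off the fixed plane of $\iota$. On that plane, $\ker d\Phi$ is the $(-1)$-eigenspace of $\iota$. A vector in this eigenspace that is tangent to $\Gamma$ is also tangent to $\Gamma^*$, and so it is zero. Thus $\Phi|_\Gamma$ is an immersion. Its only self-intersections are $(k^2-N_0)/2$ transversal double points.

Now consider the points of $\Gamma$ with $\Phi_1=Re^{i\theta}$, for $R$ large. On $\Gamma$ we have $|z|=O(1+|w|^{m/k})$, so at these points $z=R^{m/k}\omega$ with $\omega$ bounded. Substitute $w=Re^{-i\theta}-\bar z$ into the equation of $\Gamma$ and divide by $R^m$. As $R\to\infty$, the resulting equation converges, in $C^1$ on bounded sets, to
\[
\alpha\omega^k=\beta e^{-im\theta},
\]
where $\alpha,\beta$ are the leading coefficients of $f,g^*$. Hence $\Phi_1|_\Gamma$ is a $k$-sheeted covering over $\{|\Phi_1|\ge R\}$. It reverses orientation on every sheet, because $dz/dw\to0$ there. Moreover, $\Phi_2=R^{1+m/k}(e^{i\theta}\omega+o(1))$.

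It follows that $\Gamma\cap\{|\Phi_1|\le R\}$ has Euler characteristic $\chi(\Gamma)$, and that its image lies in a bidisc and is bounded by a closed braid. This braid is isotopic to the one traced by the roots $\lambda$ of $\alpha\lambda^k=\beta e^{i(k-m)\theta}$, whose exponent sum is $\pm(k-1)(k-m)$.

Replace a neighbourhood of each double point by an annulus, respecting orientations. Each replacement lowers $\chi$ by $2$. The resulting embedded surface has no closed components, since $\Gamma$ has no compact ones. Theorem \ref{thm:SB} gives
\[
k-m(k-1)-(k^2-N_0)\le k-(k-1)(k-m),
\]
which is the claim.

\emph{Step 2: the general case.} Multiply $q$ by a generic unimodular constant. Then all but finitely many points of the imaginary axis are good, and $\re q$ vanishes to order exactly $\ord_aq$ at each $a\in\cZ(q)$. Since $\re q$ is harmonic, its zero set near $a$ consists of $2\ord_aq$ arcs issuing from $a$. On each arc, $q$ is purely imaginary and vanishes only at $a$. So for all small $t>0$, it takes one of the values $\pm it$ on each arc. Hence
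\[
2N(q)\le\card\cZ(q-it)+\card\cZ(q+it),
\]
and Step 1 completes the proof. \qed

\section{Main Theorem}

The main step is the following statement about real functionals, in which $\Lambda(1)=0$ is allowed.

\begin{proposition}\label{prop:core}
Let $q=F+iG$ be admissible of degree $k$, with $F,G$ real and $3\le k\le n$, and put $\rho=k(n-k+3)-2$. Let $\Lambda$ be a functional on $\cR_{2n}$ that vanishes on $F\cR_{2n-k}+G\cR_{2n-k}$. Suppose that the form $\Lambda(p^2)$ on $\cR_n$ is positive semidefinite of rank $r$.

\noindent{\rm(1)} If $\min\{r,N(q)\}<\rho$, then $\Lambda$ is given by a positive measure.

\noindent{\rm(2)} If $\min\{r,N(q)\}\le\rho$, then any such measure is unique and has $r$ atoms.
\end{proposition}

\noindent{\bf Proof.} Since $\Lambda(F^2+G^2)=0$, any such measure is supported in $\cZ(q)$.

We first reduce to the case of coprime leading forms. Homogenize $F$ and $G$ to degree $k$. By admissibility they have finitely many common zeros in $\C\mathbb P^2$, and none of these is a real point at infinity. Choose a real $\ell=1+\alpha x+\beta y$ whose projective line avoids all of them, and put $(x',y')=(x,y)/\ell$. The map $p\mapsto p/\ell^j$ is a linear bijection from $\cR_j$ onto the polynomials of degree at most $j$ in $x',y'$. Replace $F$, $G$, $\Lambda$ by $F/\ell^k$, $G/\ell^k$ and the functional $p/\ell^{2n}\mapsto\Lambda(p)$. This preserves the hypotheses and the numbers $r$ and $N(q)$. Representing measures correspond under multiplication by the weight $\ell^{2n}$, which is positive on $\cZ(q)$. The new $F,G$ have no common complex zero at infinity. So they have degree $k$ and coprime leading forms.

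By Lemma \ref{lem:ci}(1) and (2), $\Lambda$ induces a unique functional on $\R[x,y]/(F,G)$, and hence on $\R[x,y]$. We still denote it by $\Lambda$. Put
\[
\mathfrak a=\{p:\Lambda(pp')=0\text{ for all }p'\},\qquad B=\R[x,y]/\mathfrak a .
\]
The form $\Lambda(pp')$ is nondegenerate on $B$. Let $\pi$ be its number of positive squares.

(1) Suppose that $\pi<\dim B$. The form is nonnegative on $B_n$, so $\dim B_n\le\pi$, and Lemma \ref{lem:hilb} applies. Together with Lemma \ref{lem:sig}, it gives
\[
N(q)\ge2\pi-\dim B\ge2\dim B_n-\dim B\ge\rho .
\]
Also,
\[
r=\dim B_n-\dim(B_n\cap B_n^\perp)\ge2\dim B_n-\dim B\ge\rho .
\]
This contradicts the hypothesis, so the form is positive definite on $B$. Multiplication by $x$ and by $y$ are then commuting self-adjoint operators on a Euclidean space. Diagonalizing them expresses $\Lambda(p)=\langle p\cdot1,1\rangle$ as a nonnegative combination of evaluations at real points.

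(2) A measure that represents $\Lambda$ on $\cR_{2n}$ is supported in $\cZ(q)$, so it represents $\Lambda$ on all of $\R[x,y]$. As $\cZ(q)$ is finite, the measure is unique. Now $B$ is the algebra of functions on its support, and $r=\dim B_n$. If $B_n\ne B$, then Lemma \ref{lem:hilb} gives
\[
N(q)\ge\dim B>r>2r-\dim B\ge\rho,
\]
contrary to the hypothesis. So there are $\dim B=r$ atoms. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} Since $M(n)$ carries $q$, Proposition \ref{prop:core} applies to the Riesz functional. This gives (a) and the final assertion.

(b) Necessity is clear. Conversely, let $a\in\cV\subseteq\cZ(q)$. Evaluation at $a$ vanishes on $\ker M(n)$. So there is $\psi\in\cR_n$ with $p(a)=\Lambda(p\psi)$ for all $p\in\cR_n$. Taking $p=1$ shows that $\psi\notin\ker M(n)$, so $\Lambda(\psi^2)>0$. Put
\[
\Lambda_1(p)=\Lambda(p)-p(a)/\Lambda(\psi^2)\qquad(p\in\cR_{2n}).
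\]
By the Cauchy--Schwarz inequality, the form $\Lambda_1(p^2)$ is positive semidefinite on $\cR_n$. Its kernel contains $\psi$ and the kernel of the original form, so its rank is less than $\rho$. Since $q(a)=0$, Proposition \ref{prop:core}(1) applies to $\Lambda_1$. Adding back the atom at $a$ gives a representing measure for $\Lambda$.

(c) Clearly (i) implies (ii) and (iii). If (ii) holds, then $1\le r\le v\le N(q)\le\rho$, and (b) gives (i).

Suppose that (iii) holds. By positivity, each $h_j$ is a column relation. The span of the $h_j$ has codimension at most $\card\cZ(q)$ in $\cR_n$, so $r\le\card\cZ(q)\le\rho$. If $r<\rho$, then (a) gives (i). If $r=\rho$, then the $h_j$ span $\ker M(n)$ and $\cV=\cZ(q)\ne\emptyset$, so (b) gives (i). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:harm}.} (a) Here $\partial q/\partial\bar z$ is a nonzero constant, so $N(q)=\card\cZ(q)$. By Proposition \ref{prop:count}, this is at most $3k-2=\rho$. Now apply Theorem \ref{thm:main}.

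(b) If $m=1$, then $N(q)\le3k-2<4k-2\le\rho$. If $m\ge2$, then
\[
N(q)\le(2m+1)k-2m<(2m+1)k-2\le\rho .
\]
In both cases Theorem \ref{thm:main}(a) applies.

Part (c) is proved in Example \ref{ex:harm}. \qed

\medskip
When $N(q)>\rho$, the theorem still bounds the number of extensions that one has to compute.

\begin{corollary}\label{cor:ext}
Let $M(n)$ carry $q=z^k-p$, where $\deg p<k$ and $3\le k\le n$. For each $n'\ge n$, there is a unique moment matrix $M(n')$ that extends $M(n)$ and carries $q$. If $k(n'-k+3)-2>N(q)$, then $\gamma$ has a representing measure if and only if $M(n')\ge0$.
\end{corollary}

\noindent{\bf Proof.} The first assertion follows from Lemma \ref{lem:ci}(1) and (2). A representing measure for $\gamma$ is supported in $\cZ(q)$, so its moment matrix of order $n'$ is this extension, which is therefore positive. The converse is Theorem \ref{thm:main}(a). \qed

\medskip
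In particular, for a relation $\bar Z=f(Z)$ in $M(k)$, one extension step always decides the problem.

\begin{remark}
Theorem \ref{thm:main} also covers $q=\bar zQ(z)-P(z)$, where $P,Q$ are coprime and $\deg P\le\deg Q=k-1\ge2$. This $q$ is irreducible and admissible, and its zeros have order one. By \cite{KN}, the equation $\bar z=P(z)/Q(z)$ has at most $5(k-1)-5$ solutions. So every $M(n)\ge0$ that carries $q$ has a representing measure when $n\ge k+2$.
\end{remark}

\section{Some Concrete Examples}

\begin{example}[Proof of Corollary \ref{cor:cubic}]
Let $q=z^3-itz-u\bar z=F+iG$, and put $s=x^2+y^2$. Then
\[
F+G=(x-y)(s+4xy-t-u),\qquad F-G=(x+y)(s-4xy+t-u).
\]
So the common zeros of $F,G$ in $\C^2$ are the origin and the solutions of the three systems
\[
\{x=y,\ s=t-u\},\qquad\{x=-y,\ s=-t-u\},\qquad\{s=u,\ 4xy=t\}.
\]
If $u=0$, then $N(q)=3$. If $u\neq0$, all zeros have order one, and there are seven real ones if $0<u<|t|<2u$ and fewer otherwise. Since $\rho=7$, Theorem \ref{thm:main}(a) proves the first assertion.

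The substitution $z\mapsto\bar z$ changes the signs of $t$ and $\im\gamma_{02}$, so we may now assume $0<u<t<2u$. There are then nine distinct common zeros, and the ideal $I=(F,G)$ is radical. Put
\[
h=(x-y)(s-u),\qquad E=s^2-(t+u)s+4uxy .
\]
We have $E-(x-y)h=\im(\bar zq)\in I$. The polynomial $h$ vanishes at the seven real zeros, and $s-u=-(t+2u)$ at the other two. Hence $h^2+(t+2u)E\in I$. By Lemma \ref{lem:ci}(1),
\[
0\le\Lambda(h^2)=(t+2u)\big((t+u)\gamma_{11}-2u\im\gamma_{02}-\gamma_{22}\big).
\]
If there is a representing measure, then $\Lambda(h^2)=0$. Conversely, if $\Lambda(h^2)=0$, then $F,G,h$ are independent column relations, so $r\le7$. If $r<7$, apply Theorem \ref{thm:main}(a). If $r=7$, these three relations span the kernel, so $0\in\cV$, and Theorem \ref{thm:main}(b) applies. \qed
\end{example}

The remaining examples use the following lemma. It is a version of the Cayley--Bacharach construction in \cite{Ble12,Ble15}.

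\begin{lemma}\label{lem:dual}
In the setting of Lemma \ref{lem:ci}, let $3\le a\le b\le n$ and $j=a+b-3-n\ge0$. Let $L$ be a functional on $A$ such that the form $L(p^2)$ is nondegenerate and has exactly $\dim A_j$ positive squares. Suppose that this form is positive semidefinite on $A_j$, with nullity $\delta\le1$ there. Then there is $\gamma^{(2n)}$ with no representing measure such that $M(n)\ge0$, $\Lambda$ vanishes on $I\cap\cR_{2n}$, and $r=\dim A_n-\delta$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{lem:ci}(3), $L(p)=\tau(\phi p)$ for some $\phi\in A$. Since $L$ is nondegenerate, $\phi$ is invertible. Put $\Lambda(p)=-\tau(\phi^{-1}p)$, so that
\[
\Lambda(p^2)=-L\big((\phi^{-1}p)^2\big).
\]
For $p\in A_n$ and $p'\in A_j$ we have $L(\phi^{-1}pp')=\tau(pp')=0$. By Lemma \ref{lem:ci}(2), $\phi^{-1}A_n$ is therefore the $L$-orthogonal complement $A_j^\perp$.

The subspace $A_j$ is nonnegative of maximal dimension. So the form is negative semidefinite on $A_j^\perp$, where its kernel is $A_j\cap A_j^\perp$, of dimension $\delta$. Thus $M(n)\ge0$ and $r=\dim A_n-\delta$. Also $\Lambda(1)>0$, since otherwise both $1$ and $x$ would be in the kernel, contradicting $\delta\le1$.

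A representing measure would be supported in the real common zeros of $F,G$, and would represent $\Lambda$ on $A_{2n}=A$. This is impossible, because $\Lambda(p^2)$ has $\dim A_j\ge1$ negative squares on $A$. \qed

\begin{example}[Sharpness of Theorem \ref{thm:main}]\label{ex:sharp}
Let $3\le k\le n\le2k-3$ and $e=n-k+3$, so that $3\le e\le k$ and $\rho=ek-2$. For $\kappa\in\{0,\frac12\}$, put
\[
F=\prod_{l=1}^e(x-l),\qquad G=(y^2+x-e+\kappa)\prod_{l=1}^{k-2}(y-k-l),
\]
and $q=(x-1)^{k-e}F+iG$. The leading form of $q$ is $x^k+iy^k$, and $q$ is admissible. Restricting $G$ to the lines $x=1,\dots,e$ shows that
\[
A=\R[x,y]/(F,G)\cong\R^{\rho}\times\R[y]/(y^2+\kappa).
\]
The gradient of $G$ is nonzero on $\cZ(q)$. Hence $N(q)=\rho$ if $\kappa=\frac12$, and $N(q)=\rho+1$ if $\kappa=0$.

Define $L$ on the first factor as minus the sum of the coordinates, and on the second by $1\mapsto\alpha$, $y\mapsto1$. The Gram determinant on the second factor is $-\kappa\alpha^2-1<0$. So the form $L(p^2)$ is nondegenerate and has exactly one positive square. On the unit of $A$ we have $L(1)=\alpha-\rho$. For $\alpha\ge\rho$, Lemma \ref{lem:dual} applies with $j=0$ and $\dim A_n=\rho+1$. It yields $M(n)\ge0$ that carries $q$ and has no representing measure.

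For $\kappa=\frac12$ and $\alpha=\rho$, we get $N(q)=r=\rho$. So both bounds in (a) are sharp.

For $\kappa=0$ and $\alpha=\rho+1$, the real column relations are exactly the elements of $(F,G)\cap\cR_n$. Thus $\cV=\cZ(q)$ and $N(q)=r=v=\rho+1$. So (b) and (c) do not extend to $\rho+1$. (An extremal sextic problem with no representing measure was first given in \cite{CFM}.)
\end{example}

\begin{example}[Proof of Theorem \ref{thm:harm}(c)]\label{ex:harm}
Polynomials $f(z)-\bar z$ with $3k-2$ zeros are known to exist for all $k$ \cite{Gey}, but we also need control of the non-real solutions. We use
\[
q_\varepsilon=2y+\prod_{l=1}^k(z-l\varepsilon),
\]
for which $iq_\varepsilon=f(z)-\bar z$ with $f(z)=z+i\prod_l(z-l\varepsilon)$. We describe the common zeros of $\re q_\varepsilon$ and $\im q_\varepsilon$ in $\C^2$ in the coordinates $z=x+iy$, $w=x-iy$. The real ones are those with $w=\bar z$. Put $\nu=\dim\cR_{k-3}=(k-1)(k-2)/2$.

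\emph{Step 1: the zeros for $\varepsilon=0$.} The equations are $z^k=w^k=i(z-w)$. Their nonzero solutions form the set
\[
X=\{(z,\zeta z):\zeta^k=1,\ \zeta\ne1,\ z^{k-1}=i(1-\zeta)\},
\]
which has $(k-1)^2$ points. On $X$, the Jacobian of the two equations is $k(k-1)(zw)^{k-1}\neq0$.

A real point of $X$ has $\arg z=l\pi/k$, with $0<l<2k$ and $l\ne k$, and it satisfies $(-1)^l|z|^{k-1}=-2\sin(l\pi/k)$. Exactly one of $l$ and $2k-l$ gives a solution. So $X$ consists of $k-1$ real points and $\nu$ conjugate pairs. Choose one point $\xi_l$ from each pair.

\emph{Step 2: no nonzero sum of squares of degree at most $2k-6$ vanishes at all the $\xi_l$.} Let $\Theta(p)=\sum_{\xi\in X}p(\xi)$. Let $a,b\ge1$ with $a+b\le2k-2$. Summing first over $z$, we see that $\Theta(z^aw^b)=0$ unless $k-1$ divides $a+b$. If $a+b=k-1$, the sum is a multiple of $\sum_{\zeta^k=1}\zeta^b(1-\zeta)=0$. If $a+b=2k-2$, it equals
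\[
-(k-1)\sum_{\zeta^k=1}\zeta^b(1-\zeta)^2 .
\]
This is $2k(k-1)$ for $a=b$, it is $-k(k-1)$ for $|a-b|=2$, and it is $0$ otherwise. Hence, if $p$ is divisible by $zw$ and $\deg p\le2k-2$,
\begin{equation}\label{eq:theta}
\Theta(p)=\frac{2k(k-1)}{\pi}\int_0^{2\pi}p_{2k-2}(e^{i\theta},e^{-i\theta})\sin^2\theta\,d\theta,
\end{equation}
where $p_{2k-2}$ is the homogeneous part of degree $2k-2$.

Suppose that $\sigma\ne0$ is a sum of squares in $\R[x,y]$, of degree $2d\le2k-6$, that vanishes at all the $\xi_l$. By \eqref{eq:theta}, $\Theta(zw\sigma)=0$. The non-real points contribute zero to this sum, and the real points contribute nonnegative terms. So $\sigma$ vanishes on all of $X$, and $\Theta((zw)^{k-1-d}\sigma)=0$. But \eqref{eq:theta} shows that this number is positive, a contradiction.

\emph{Step 3: a positive definite form.} There are $c_1,\dots,c_\nu\in\C$ such that $\sum_l\re(c_l\,p(\xi_l)^2)$ is positive definite on $\cR_{k-3}$. Otherwise, the linear space of these forms would miss the open cone of positive definite forms. By separation, it would be annihilated by a nonzero tensor $\sum_ip_i\otimes p_i$ with $p_i\in\cR_{k-3}$. Then $\sigma=\sum_ip_i^2$ would contradict Step 2. Positive definiteness is an open condition, so we may take all $c_l\neq0$.

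\emph{Step 4: perturbation.} For small $\varepsilon>0$, the simple zeros in $X$ persist. They give $k-1$ real zeros and $\nu$ conjugate pairs, represented by points $\xi_l^\varepsilon\to\xi_l$. We find $2k-1$ more real zeros near the origin.

Put $\Pi(z)=\prod_{l=1}^k(z-l)$. Then $q_\varepsilon(\varepsilon z)/\varepsilon=2y+\varepsilon^{k-1}\Pi(z)$, which vanishes at $z=1,\dots,k$. Write $\im\Pi=yH(x,y)$, so that $H(x,0)=\Pi'(x)$. Every real solution of
\[
H=0,\qquad2y+\varepsilon^{k-1}\re\Pi=0
\]
is also a zero. For $\varepsilon=0$, this system has a nondegenerate solution at each of the $k-1$ real critical points of $\Pi$, and these solutions persist. We have now found $(k-1)^2+2k-1=k^2$ distinct common zeros, of which $3k-2$ are real. Thus
\[
A=\R[x,y]/(\re q_\varepsilon,\im q_\varepsilon)\cong\R^{3k-2}\times\C^\nu .
\]
For $\eta>0$, put
\[
L(p)=\sum_{l=1}^\nu\re\big(c_l\,p(\xi_l^\varepsilon)\big)-\eta\sum_{a\in\cZ(q_\varepsilon)}p(a).
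\]
The form $L(p^2)$ is nondegenerate on $A$ and has exactly $\nu$ positive squares. By Step 3, it is positive definite on $\cR_{k-3}$ when $\varepsilon$ and $\eta$ are small. Lemma \ref{lem:dual}, with $a=b=n=k$, now gives $M(k)\ge0$ with $\bar Z=f(Z)$ and no representing measure. \qed
\end{example}

\begin{remark}
Two questions remain open. First, for $m\ge2$ we have not determined the optimal order in Theorem \ref{thm:harm}(b). The order $k+2m-2$ improves on $2k-2$ only when $m<k/2$. Second, for $k\ge4$ we do not know whether every $f$ for which $f(z)-\bar z$ has $3k-2$ zeros admits a positive $M(k)$ with no representing measure. The criterion in Theorem \ref{thm:harm}(a) holds in either case.
\end{remark}

\end{document}
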